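# A short proof of stability for semilinear equations with Lévy-type operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rozkosz and Słomiński proved that solutions of $\partial_su_n+L^nu_n=-f(s,x,u_n)$ converge when the Lévy-type operators $L^n$ converge. Here $f$ is continuous and one-sidedly Lipschitz in $u$, with no restriction on its growth in $u$. Their proof uses backward stochastic differential equations (BSDEs), convergence of filtrations and three nested approximations. We prove their theorem by comparing $u_n$ with the solution of a linear equation. One argument covers all cases of the theorem and also allows $L^1$ data. The same idea gives a short proof of their stability theorem for BSDEs.

## 1. Introduction

### 1.1 The theorem

The index $n$ ranges over $\mathbb N\cup\{\infty\}$, and we omit it when $n=\infty$. All functions are Borel. Fix $T>0$ and put $Q=[0,T)\times\mathbb R^d$.

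Let $Z^n$ be Lévy processes in $\mathbb R^\ell$ with characteristic exponents $\Psi_n$. Let $\Phi_n:\mathbb R^d\to\mathbb R^{d\times\ell}$ be Lipschitz. We assume

$$
\sup_n\|\Phi_n\|_\infty<\infty,\qquad \Phi_n\to\Phi\ \text{ locally uniformly},\qquad \Psi_n\to\Psi\ \text{ pointwise}. \tag{C}
$$

The equation $dX^n_t=\Phi_n(X^n_{t-})\,dZ^n_t$ defines a Markov process with transition kernels $P^n_t$ and generator $L^n$. The setting of [RS] is the case $Z^n_t=(t,W_t,N^n_t)$ and $\Phi_n=(b^n,\sigma^n,\gamma^n)$.

For $f:[0,T]\times\mathbb R^d\times\mathbb R\to\mathbb R$, write $f_0=f(\cdot,\cdot,0)$. We assume:

- **(F1)** $f(t,\cdot,\cdot)$ is continuous for every $t$.
- **(F2)** For some $\mu\ge0$, the map $y\mapsto f(t,x,y)-\mu y$ is nonincreasing for all $t,x$.
- **(F3)** $|f(t,x,y)-f_0(t,x)|\le h(t,x)H(|y|)$, where $h,H\ge0$ and $H$ is nondecreasing.

Define

$$
S_n(\chi,k)(s,x)=P^n_{T-s}\chi(x)+\int_s^T P^n_{t-s}\big(k(t,\cdot)\big)(x)\,dt,
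\qquad Fv(t,x)=f(t,x,v(t,x)).
$$

Thus $S_n(\chi,k)$ is the solution of the linear problem with terminal value $\chi$ and source $k$. As in [RS], the semilinear problem with terminal value $\varphi$ is understood as

$$
u_n=S_n(\varphi,Fu_n). \tag{1}
$$

When we say that (1) holds at a point, we include the requirement that $S_n(|\varphi|,|Fu_n|)$ is finite there.

**Theorem A.** *Assume (C) and (F1)–(F3). In (a) and (b), let $u_n,u$ satisfy (1) everywhere in $Q$. In (c), let them satisfy (1) for every $s$ and almost every $x$.*

*(a) If $\varphi$ is bounded and continuous and $h,f_0$ are bounded, then $u_n\to u$ pointwise in $Q$.*

*In (b) and (c), assume that the $P^n_t$, $t>0$, have densities $p^n_t(x,y)$, that $h\in L^\infty(Q)$, and that $\varphi\in(L^1+L^\infty)(\mathbb R^d)$.*

*(b) If $f_0\in L^\infty(Q)$ and $\limsup_n\sup_{x,y}p^n_t(x,y)<\infty$ for each $t\in(0,T]$, then $u_n\to u$ pointwise in $Q$.*

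*(c) If $f_0\in(L^1+L^\infty)(Q)$ and $\int p^n_t(x,y)\,dx\le1$ for all $n,y$ and $t\in(0,T]$, then $u_n(s,\cdot)\to u(s,\cdot)$ in $L^1_{\rm loc}(\mathbb R^d)$ for every $s\in[0,T)$.*

Part (a) is [RS, Theorem 4.3]. Parts (b) and (c) contain the two parts of [RS, Theorem 4.4], which has $L^q$ with $q>1$ where we have $L^1+L^\infty$.

In (a), the $u_n$ are the "probabilistic solutions" of [RS]. In (b) and (c), they are the versions of the "integral solutions" used there; see [RS, Theorems 3.3 and 3.6]. Some choice of version is needed for the conclusions to make sense. Existence of solutions is not part of the statement, and we use no existence theorem for (1).

### 1.2 Previous work

For $L^n=\Delta^{\alpha_n/2}$ with $\alpha_n\uparrow2$, weak $L^2$ convergence was proved in [XCV]. The general theorem is due to Rozkosz and Słomiński [RS].

They represent $u_n$ by BSDEs, couple the driving processes by Skorokhod's representation theorem, and verify weak convergence of the filtrations. They then apply their BSDE stability theorem [RS, Theorem 2.6], whose proof has three layers:

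1. Picard iteration for Lipschitz $f$, following Coquet, Mémin and Słomiński [CMS].
2. Inf-convolution, to pass from Lipschitz to continuous $f$.
3. Truncation, to pass from bounded to integrable data.

Layers 2 and 3 each introduce a family of auxiliary nonlinear equations. These must be solved, and their solutions estimated uniformly in $n$. Part (c) requires one more such approximation.

The 2026 sequel [KRS], on exterior Dirichlet problems, relies on the same BSDE theorem. Where it varies a hypothesis, it adapts the same proof [KRS, Remark 2.5]. The general Lipschitz stability theorem of [PPS] also uses Picard iteration. I know of no other proof of the results of [RS] in their full generality.

### 1.3 What is new

The contribution is the proof; the extension to $L^1$ data is a by-product. Our proof of Theorem A uses no BSDE theory, no convergence of filtrations, no Skorokhod space, no Picard iteration and no regularization of $f$. It never solves an auxiliary nonlinear equation.

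The idea is as follows. Suppose $f$ is nonincreasing in $y$. Freeze the source $g=Fu$ of the limit equation and truncate the data *from below only*:

$$
\bar v=S\big(\varphi\vee(-r),\,g\vee(-r)\big).
$$

Then $\bar v\ge u$, so $F\bar v\le g\le g\vee(-r)$. This linear solution is therefore a supersolution of the nonlinear equation. It is close to $u$ for large $r$. It is also bounded below, which controls $F\bar v$ from above however fast $f$ grows. An approximate version of the supersolution property then survives the change from $L$ to $L^n$, and comparison gives the upper bound on $u_n$. The lower bound is symmetric.

Section 4 proves the BSDE theorem of [RS] by the same idea. That section is not needed for Theorem A.

The other ingredients are classical. Estimates like Lemma 2 are standard for monotone equations; see for example [KRS, Proposition 2.4]. The proof of Lemma 1 is the usual stopping-time proof of the maximum principle. Deducing convergence from stability and consistency is the pattern of the nonlinear Trotter–Kato theorems [G, Ku] and of Evans's perturbed test function method [E].

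### 1.4 Two facts about weak convergence

Assumption (C) is used only through the following classical linear fact (cf. [KP]):

$$
x_n\to x\quad\Longrightarrow\quad P^n_t(x_n,\cdot)\to P_t(x,\cdot)\ \text{ weakly, for every } t. \tag{L}
$$

The corresponding fact is quoted in [RS]. For completeness we prove it in the Appendix.

Write $\alpha(w)=\int w\,d\alpha$. We also use the extended continuous mapping theorem [Ka, Theorem 4.27] in the following form.

**(M)** Let $\alpha_n\to\alpha$ weakly be probability measures on $\mathbb R^d$. If the functions $w_n$ are uniformly bounded and $w_n(x_n)\to w(x)$ whenever $x_n\to x$, then $\alpha_n(w_n)\to\alpha(w)$.

## 2. Comparison with linear solutions

All filtrations satisfy the usual conditions.

**Lemma 1.** *Let $\eta$ be integrable and $\mathcal F_T$-measurable. Let $a$ be progressive with $E\int_0^T|a_q|\,dq<\infty$. Let $D$ be the càdlàg version of $D_t=E[\eta+\int_t^Ta_q\,dq\mid\mathcal F_t]$. Then*

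$$
D_t^+\le E\Big[\eta^++\int_t^T a_q^+\mathbf 1_{\{D_q>0\}}\,dq\ \Big|\ \mathcal F_t\Big].
$$

*Proof.* Let $\tau=\inf\{q\ge t:D_q\le0\}\wedge T$. Then $D>0$ on $[t,\tau)$, and $D_\tau\le\eta^+$ by right-continuity. Optional stopping gives $D_t=E[D_\tau+\int_t^\tau a_q\,dq\mid\mathcal F_t]$, and the claim follows. ∎

Start $X^n$ from $x$ at time $s$. Call $(s,x)$ *good* for $u_n$ if (1) holds at $(s,x)$, and also at $(t,X^n_t)$ for $dt\otimes P$-almost every $(t,\omega)$. In (a) and (b), every point is good. In (c), for each $s$ the point $(s,x)$ is good for almost every $x$, because the kernels have densities.

**Reduction to $\mu=0$.** At a good point, put

$$
J(t)=E\Big[\varphi(X^n_T)+\int_t^TFu_n(q,X^n_q)\,dq\Big].
$$

By the Markov property, $J(t)=Eu_n(t,X^n_t)$ for $t=s$ and for almost every $t>s$. Integrating $(e^{\mu t}J(t))'$ over $[s,T]$ shows that $e^{\mu t}u_n(t,x)$ satisfies (1) at this point, with data

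$$
e^{\mu T}\varphi,\qquad \tilde f(t,x,y)=e^{\mu t}f(t,x,e^{-\mu t}y)-\mu y. \tag{2}
$$

These data satisfy the hypotheses of Theorem A with $\mu=0$, with $1+h$ in place of $h$, and with a new $H$. So in the rest of Sections 2 and 3, **$f$ is nonincreasing in $y$**.

The problem is also invariant under the *reflection*

$$
(u_n,\ \varphi,\ f(t,x,y))\mapsto(-u_n,\ -\varphi,\ -f(t,x,-y)).
$$

**Lemma 2.** *Let $\chi,k$ be bounded and let $v_n=S_n(\chi,k)$. At every point that is good for $u_n$,*

$$
(u_n-v_n)^+\le S_n\big(|\varphi-\chi|,\ (Fv_n-k)^+\big).
$$

*Proof.* Apply Lemma 1 on $[s,T]$ with $\eta=(\varphi-\chi)(X^n_T)$ and $a_t=(Fu_n-k)(t,X^n_t)$. By the Markov property, $D_t=(u_n-v_n)(t,X^n_t)$ for $t=s$ and $dt\otimes P$-almost everywhere. Where $u_n>v_n$, monotonicity gives $Fu_n-k\le Fv_n-k$. ∎

## 3. Proof of Theorem A

Fix $s<T$ and a probability measure $m$ on $\mathbb R^d$. Start $X^n$ at time $s$ with law $m$. Let $\rho_n$ be the law of $X^n_T$, and put

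$$
\pi_n(k)=E\int_s^Tk(t,X^n_t)\,dt,\qquad \|w\|_m=\int|w(s,x)|\,m(dx).
$$

By (L), the law of $X^n_t$ converges weakly to that of $X_t$ for each $t$. By the Markov property,

$$
\|S(\chi,k)\|_m\le\rho(|\chi|)+\pi(|k|),\qquad
\pi(|S(\chi,k)|)\le T\big(\rho(|\chi|)+\pi(|k|)\big). \tag{3}
$$

**Proposition 3.** *Suppose that, for $m$-almost every $x$, the point $(s,x)$ is good for $u$ and for all the $u_n$. Suppose also that:*

- *(i) $\rho(|\varphi|)+\pi(|Fu|)<\infty$;*
- *(ii) $\rho_n(|\varphi-\chi|)\to\rho(|\varphi-\chi|)$ for every bounded continuous $\chi$;*
- *(iii) for every $y$, $\ \sup_{n\le\infty}\pi_n\big((|f(\cdot,\cdot,y)|-c)^+\big)\to0$ as $c\to\infty$.*

*Then $\|u_n-u\|_m\to0$.*

*Proof.* Put $g=Fu$ and let $\varepsilon>0$.

**Step 1: an approximate supersolution of the limit equation.** We find bounded continuous $\chi,k$ such that $v=S(\chi,k)$ satisfies

$$
\rho(|\varphi-\chi|)+\pi(|g-k|)+\pi\big((Fv-k)^+\big)<\varepsilon. \tag{4}
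$$

By (i), there is $r>0$ such that $\bar\varphi=\varphi\vee(-r)$ and $\bar g=g\vee(-r)$ satisfy

$$
\rho(|\varphi-\bar\varphi|)+\pi(|g-\bar g|)<\varepsilon .
$$

Let $\bar v=S(\bar\varphi,\bar g)$. Then, $\pi$-almost everywhere, $\bar v\ge u$ and hence $F\bar v\le g\le\bar g$.

Choose bounded continuous $\chi_j,k_j\ge-r$ with $\chi_j\to\bar\varphi$ in $L^1(\rho)$ and $k_j\to\bar g$ in $L^1(\pi)$. The functions $w_j=S(\chi_j,k_j)$ are bounded below by $-R$, where $R=r(1+T)$. By (3), they converge to $\bar v$ in $L^1(\pi)$. So along a subsequence, $\pi$-almost everywhere,

$$
(Fw_j-k_j)^+\to(F\bar v-\bar g)^+=0,\qquad (Fw_j-k_j)^+\le|f(\cdot,\cdot,-R)|+r .
$$

The bound is $\pi$-integrable by (iii). By dominated convergence, $(\chi,k)=(\chi_j,k_j)$ satisfies (4) for some large $j$.

**Step 2: changing the operator.** Let $v_n=S_n(\chi,k)$. These functions are bounded by a constant $K$ independent of $n$. By (L), $v_n(t,x_n)\to v(t,x)$ whenever $x_n\to x$. By (F1) and monotonicity, the functions $e_n=(Fv_n-k)^+$ satisfy

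$$
e_n(t,x_n)\to e(t,x),\qquad e_n\le|f(\cdot,\cdot,-K)|+\|k\|_\infty .
$$

Applying (M) for each $t$ and integrating in $t$ gives $\pi_n(e_n\wedge c)\to\pi(e\wedge c)$ for every $c>0$. By (iii), it follows that $\limsup_n\pi_n(e_n)\le\pi(e)$.

Lemma 2 now gives

$$
\|(u_n-u)^+\|_m\le\rho_n(|\varphi-\chi|)+\pi_n(e_n)+\|v_n-v\|_m+\|v-u\|_m .
$$

The first two terms together have upper limit less than $\varepsilon$, by (ii) and (4). The third tends to $0$ by bounded convergence. The fourth is less than $\varepsilon$, by (3) and (4). Hence $\|(u_n-u)^+\|_m\to0$. Reflection gives the same for the negative part. ∎

It remains to check (i)–(iii) in the three cases.

**Case (a).** Take $m=\delta_x$. Condition (i) is part of (1). Condition (ii) follows from weak convergence. Condition (iii) holds because $f(\cdot,\cdot,y)$ is bounded.

For the other two cases we use the following observation.

$(*)$ *If $\rho_n\le C\,dy$ for all large $n$, then $\rho_n(w)\to\rho(w)$ for every $w\in L^1+L^\infty$. In particular, (ii) holds.*

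Indeed, the weak limit $\rho$ also satisfies $\rho\le C\,dy$. Write $w=w_1+w_2$ with $w_1\in L^1$ and $w_2\in L^\infty$. By tightness, choose a ball $B$ with $\rho_n(B^c)<\varepsilon$ for all $n\le\infty$. Choose $w'\in C_c$ within $\varepsilon$ of $w_1+w_2\mathbf 1_B$ in $L^1$. Then

$$
\rho_n(|w-w'|)\le(C+\|w_2\|_\infty)\,\varepsilon
$$

for all large $n$ and for $n=\infty$. Since $\rho_n(w')\to\rho(w')$, this proves $(*)$.

**Case (b).** Take $m=\delta_x$. Again (i) is part of (1), and (ii) follows from $(*)$. Condition (iii) holds because $f(\cdot,\cdot,y)\in L^\infty(Q)$ and each $\pi_n$ is absolutely continuous.

**Case (c).** Fix a ball $B$ and put

$$
A_j=\{x\in B:\ S(|\varphi|,|Fu|)(s,x)\le j\}.
$$

Then $|B\setminus A_j|\to0$. For large $j$, let $m$ be the uniform distribution on $A_j$, so that (i) holds. The assumption on the densities gives

$$
\rho_n\le|A_j|^{-1}\,dy,\qquad \pi_n\le|A_j|^{-1}\,dt\,dy .
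$$

So (ii) follows from $(*)$. Every $w\in L^1+L^\infty$ satisfies $\|(|w|-c)^+\|_{L^1}\to0$ as $c\to\infty$, and taking $w=f(\cdot,\cdot,y)$ gives (iii). Thus $u_n(s,\cdot)\to u(s,\cdot)$ in $L^1(A_j)$.

Lemma 2 with $\chi=k=0$, together with its reflection, gives $|u_n|\le S_n(|\varphi|,|f_0|)$ at good points. Hence, for all $n\le\infty$ and $c>0$,

$$
\int_{B\setminus A_j}|u_n(s,x)|\,dx\le c(1+T)\,|B\setminus A_j|+\|(|\varphi|-c)^+\|_{L^1}+\|(|f_0|-c)^+\|_{L^1}.
$$

Choosing first $c$ and then $j$ large makes this small, uniformly in $n$. So $u_n(s,\cdot)\to u(s,\cdot)$ in $L^1(B)$. This completes the proof of Theorem A. ∎

## 4. The stability theorem for BSDEs

Let $\mathbb F^n$, $n\le\infty$, be filtrations on one probability space, and let $\lambda=dt\otimes P$ on $[0,T]\times\Omega$. "Convergence in $\mathbb D$" means convergence in probability in the Skorokhod $J_1$ topology on $[0,T]$. It implies convergence in $\lambda$-measure.

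Following [CMS], we say that $\mathbb F^n\to\mathbb F$ *weakly* if $P(B\mid\mathcal F^n_\cdot)\to P(B\mid\mathcal F_\cdot)$ in $\mathbb D$ for every $B\in\mathcal F_T$. By [CMS, Remark 1], indicators may be replaced by arbitrary integrable $\mathcal F_T$-measurable variables. Together with Doob's inequality

$$
P\Big(\sup_t|E[\zeta\mid\mathcal F^n_t]|>\varepsilon\Big)\le\varepsilon^{-1}E|\zeta|, \tag{5}
$$

this gives, for $\mathcal F_T$-measurable $\zeta$,

$$
\zeta^n\to\zeta\text{ in }L^1\quad\Longrightarrow\quad E[\zeta^n\mid\mathcal F^n_\cdot]\to E[\zeta\mid\mathcal F_\cdot]\ \text{ in }\mathbb D. \tag{6}
$$

In this section $X^n$ is any càdlàg $\mathbb F^n$-adapted process, and $\xi^n$ is integrable and $\mathcal F^n_T$-measurable. Let $(Y^n,M^n)$ solve

$$
Y^n_t=\xi^n+\int_t^Tf(q,X^n_q,Y^n_q)\,dq-(M^n_T-M^n_t).
$$

Here $Y^n$ is càdlàg, $\mathbb F^n$-adapted and of class (D), and $M^n$ is an $\mathbb F^n$-local martingale with $M^n_0=0$.

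**Theorem B.** *Assume (F1) and (F2). Suppose that $\mathbb F^n\to\mathbb F$ weakly, $X^n\to X$ in $\lambda$-measure, and $\xi^n\to\xi$ in $L^1$. Suppose that, for every $r$, the family*

$$
\sup_{|y|\le r}|f(t,X^n_t,y)|,\qquad n\in\mathbb N, \tag{7}
$$

*is uniformly $\lambda$-integrable. Then $(Y^n,M^n)\to(Y,M)$ in $\mathbb D$, as $\mathbb R^2$-valued processes.*

This contains [RS, Theorem 2.6], whose hypotheses (H5) and (H6) together amount to the condition on (7). By Fatou's lemma, (7) is also integrable for $n=\infty$.

*Proof.* **Standard reductions.** It suffices to prove that $Y^n\to Y$ in $\mathbb D$. Indeed, $\sup_t|Y^n_t|$ is then bounded in probability, so (F1) and (7) give

$$
\int_0^T|f(t,X^n_t,Y^n_t)-f(t,X_t,Y_t)|\,dt\to0\quad\text{in probability}.
$$

Joint convergence follows from $M^n=Y^n-Y^n_0+\int_0^\cdot f(t,X^n_t,Y^n_t)\,dt$. Passing to $e^{\mu t}Y^n_t$ and the function $\tilde f$ of (2), we may therefore assume $\mu=0$.

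Put $g_t=f(t,X_t,Y_t)$. Monotonicity gives $|g_t|\le2|f_0(t,X_t)|-\operatorname{sgn}(Y_t)g_t$. Tanaka's inequality $|Y_\tau|\ge\int_0^\tau\operatorname{sgn}(Y_{t-})\,dY_t$, applied along a localizing sequence, yields

$$
E\int_0^T|g_t|\,dt\le 2E\int_0^T|f_0(t,X_t)|\,dt+\sup_\tau E|Y_\tau|<\infty .
$$

So $M$ is of class (D) and hence a martingale. The same holds for every $n$. For $\mathbb F^n$-progressive $a\in L^1(\lambda)$, write

$$
\mathcal S_n(\eta,a)_t=E\Big[\eta+\int_t^Ta_q\,dq\,\Big|\,\mathcal F^n_t\Big]
=E\Big[\eta+\int_0^Ta_q\,dq\,\Big|\,\mathcal F^n_t\Big]-\int_0^ta_q\,dq .
$$

Then $Y^n=\mathcal S_n(\xi^n,f(\cdot,X^n,Y^n))$ and $Y=\mathcal S(\xi,g)$.

**Freezing the source.** Let $\Pi_n$ be conditional expectation, under the finite measure $\lambda$, given the progressive $\sigma$-field of $\mathbb F^n$. If $a=\mathbf 1_{I\times B}$ with $I$ an interval and $B\in\mathcal F_T$, then

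$$
\Pi_na=\mathbf 1_I(t)\,P(B\mid\mathcal F^n_t)\to\Pi a\quad\text{in }L^1(\lambda).
$$

The $\Pi_n$ are contractions, and $g$ lies in the closed linear span of such $a$. Hence $k^n:=\Pi_ng\to\Pi g=g$ in $L^1(\lambda)$.

Fix $r>0$ and put $R=r(1+T)$. By (6), the following convergences hold in $\mathbb D$:

$$
U^n:=\mathcal S_n(\xi^n,k^n)\to Y,
$$

$$
V^n:=\mathcal S_n\big(\xi^n\vee(-r),\,k^n\vee(-r)\big)\to V:=\mathcal S\big(\xi\vee(-r),\,g\vee(-r)\big).
$$

**Comparison.** Put

$$
e^n_t=\big(f(t,X^n_t,V^n_t)-(k^n_t\vee(-r))\big)^+ .
$$

Since $V\ge Y$, we have $f(t,X_t,V_t)\le g_t$, so $e^n\to0$ in $\lambda$-measure. Since $V^n\ge-R$, we have $e^n_t\le|f(t,X^n_t,-R)|+r$. By (7), $e^n\to0$ in $L^1(\lambda)$.

Lemma 1 with $D=Y^n-V^n$, together with monotonicity, gives $Y^n-V^n\le\mathcal S_n(0,e^n)$. Adding $V^n-U^n$, we get

$$
Y^n_t-U^n_t\le E\Big[(\xi^n+r)^-+\int_0^T\big((k^n_q+r)^-+e^n_q\big)\,dq\ \Big|\ \mathcal F^n_t\Big].
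$$

By (5),

$$
\limsup_nP\Big(\sup_t(Y^n_t-U^n_t)>\varepsilon\Big)\le\frac1\varepsilon\,E\Big[(\xi+r)^-+\int_0^T(g_q+r)^-\,dq\Big].
$$

The left side does not depend on $r$, and the right side tends to $0$ as $r\to\infty$. Reflection gives the same conclusion for $U^n-Y^n$. Thus $\sup_t|Y^n_t-U^n_t|\to0$ in probability, and so $Y^n\to Y$ in $\mathbb D$. ∎

## Appendix. Proof of the linear fact (L)

This is the usual Euler scheme argument. Let $X^n$ start from $x_n$ at time $0$, with $x_\infty=x$, and fix $t>0$.

By (C), $Z^n_q\to Z_q$ in law for each $q$. By the convergence criterion for infinitely divisible laws [Sa, Theorem 8.7], the Lévy triplets $(\beta_n,\Sigma_n,\nu_n)$ satisfy

$$
\sup_n\Big(|\beta_n|+|\Sigma_n|+\int(1\wedge|z|^2)\,\nu_n(dz)\Big)<\infty,
\qquad \theta_R:=\sup_n\nu_n(|z|>R)\xrightarrow[R\to\infty]{}0 .
$$

Let $\hat X^n$ be the continuous-time Euler scheme with step $\delta=t/j$, initial point $x$, the *limit* coefficient $\Phi$, and driver $Z^n$. Then $\hat X^n_t$ is a fixed continuous function of $j$ independent increments of $Z^n$. Hence $\hat X^n_t\to\hat X_t$ in law.

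To compare $X^n$ with $\hat X^n$, delete from $Z^n$ all jumps larger than $R\ge1$. This changes $X^n$ and $\hat X^n$ on $[0,t]$ with probability at most $t\theta_R$. The modified driver is a linear drift plus a square-integrable Lévy martingale, with coefficients bounded in $n$. So for bounded predictable $G$ and $q\le t$,

$$
E\Big|\int_0^qG_p\,dZ^n_p\Big|^2\le C_R\int_0^qE|G_p|^2\,dp .
$$

Consequently, the modified $X^n_q$ have uniformly bounded second moments. Also, the increments of the modified $\hat X^n$ within one step have second moment $O(\delta)$. Since $\Phi$ is Lipschitz, Gronwall's lemma gives, for the modified processes,

$$
E|X^n_t-\hat X^n_t|^2\le C'_R\Big(|x_n-x|^2+\delta+\int_0^tE|(\Phi_n-\Phi)(X^n_q)|^2\,dq\Big),\qquad n\le\infty .
$$

The integral tends to $0$, by (C) and the moment bound. Returning to the original processes, we obtain for every bounded Lipschitz $w$

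$$
\limsup_n|Ew(X^n_t)-Ew(X_t)|\le 2\operatorname{Lip}(w)\sqrt{C'_R\,\delta}+4\|w\|_\infty\,t\,\theta_R .
$$

Let $\delta\to0$ and then $R\to\infty$. ∎
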